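\documentclass[12pt, leqno, abstracton]{scrartcl}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\qgr}{qgr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\adeg}{\widehat{deg}}
\newcommand{\ol}{\overline}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}

\begin{document}

\title{A short proof of the Riemann-Roch theorem for noncommutative arithmetic surfaces}
\author{Claude}
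\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We give a short proof of Borek's Riemann-Roch theorem for arithmetic line bundles on noncommutative arithmetic surfaces. Under the hypotheses of that theorem, each automorphism in its statement has the same determinants on Ext groups as multiplication by one fixed scalar. The determinant of the cohomology is therefore given by a monomial in three numbers, with dimensions of Ext groups as exponents, and the theorem follows by comparing exponents.
\end{abstract}

\section{Introduction}
Since the work of Faltings \cite{F} and Deligne \cite{D}, the Riemann-Roch theorem on an arithmetic surface has been expressed as a relation between the determinant of the cohomology and the intersection pairing. Borek \cite{B} carried both notions over to noncommutative projective schemes in the sense of Artin and Zhang \cite{AZ}. In his theory the part of a hermitian metric on a sheaf $\cE$ is played by an automorphism of $\cE_\RR.$ His main result \cite[Theorem 4]{B} is a Riemann-Roch isomorphism, valid when the real fibre satisfies Serre duality and its ring of global functions is simple. Later, Reede \cite{R} constructed a similar pairing for Azumaya modules with hermitian metrics, and Lima and Marcolli \cite{LM} studied heights on more general noncommutative arithmetic spaces. We know of no earlier proof of the Riemann-Roch isomorphism other than Borek's.

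That proof compares determinant lines two at a time. It rests on the statement that an element of a simple algebra has the same determinant on the two sides of a bimodule \cite[Lemma 3]{B}, which is derived from the structure of the enveloping algebra and the equality of left and right norms. The statement is applied to three bimodules, and the automorphisms are followed through the duality isomorphisms and through the autoequivalence attached to the line bundle.

Here we evaluate the determinants instead. A finite dimensional simple real algebra has only one simple module. Hence the determinant of a unit on a module $V$ is $z^{\dim V},$ for a number $z$ that does not depend on $V.$ This gives a closed formula for the determinant of the cohomology, after which only dimensions have to be compared. The bimodules, the enveloping algebra and the theorem on norms are not needed, and compatibility with Serre duality \cite[Theorem 3]{B} requires no separate argument.

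Two ingredients are borrowed. The fact about determinants is the classical one behind the reduced norm, cf.\ \cite[Section 9]{Re}. The observation that the line bundle and the dualizing object have simple endomorphism rings over $\RR$ is Borek's. For the dualizing object he passes to graded modules; we use the Yoneda argument by which a Serre functor is defined on morphisms, cf.\ \cite[Section I.1]{RV}.

Section 2 contains these two facts. Section 3 recalls the objects of Borek's theory, and Section 4 gives the closed formula and the Riemann-Roch theorem. We use the definitions of \cite{B}, but none of its results.

\section{Preliminaries}
For a right noetherian $\mathbb N$-graded ring $A,$ let $\gr A$ be the category of finitely generated graded right $A$-modules, and let $\pi:\gr A\to\qgr A$ be its quotient by the modules that vanish in large degrees. We put $\cA=\pi(A).$ The category $\qgr A$ and the object $\cA$ serve as the coherent sheaves and the structure sheaf of the noncommutative projective scheme $\Proj A,$ see \cite{AZ}. An object $\cL$ is \emph{invertible} if it is isomorphic to the image of $\cA$ under an autoequivalence of $\qgr A$ that commutes, up to isomorphism, with the degree shift.

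If $A_\RR=A\otimes_\ZZ\RR$ is right noetherian too, extension of scalars gives a functor $\cM\mapsto\cM_\RR$ from $\qgr A$ to $\qgr A_\RR.$ For objects $\cM,\cN$ of $\qgr A_\RR$ we write
$$h^i(\cM,\cN)=\dim_\RR\Ext^i(\cM,\cN).$$
Functors between $\RR$-linear categories are understood to be $\RR$-linear, and $V^\vee$ is the dual of a real vector space $V.$

\begin{lemma}\label{weight}
Let $\gamma$ be an automorphism of an object $\cM$ of an $\RR$-linear category, and suppose that $\End(\cM)$ is finite dimensional and simple. Then there is a number $z\in\mathbb C^\times$ such that
$$\det F(\gamma)=z^{\dim F(\cM)}$$
for every covariant or contravariant functor $F$ to real vector spaces for which $F(\cM)$ is finite dimensional.
\end{lemma}

\begin{proof}
By Wedderburn's theorem, every finite dimensional left $\End(\cM)$-module is a direct sum of copies of one simple module $S.$ Choose $z$ with $z^{\dim S}=\det(\gamma\mid S).$ Transposition preserves determinants, so after replacing $F$ by $F^\vee$ if necessary, we may assume that $F$ is covariant. Then $F(\cM)$ is a left $\End(\cM)$-module, say $F(\cM)\cong S^m,$ and $\det F(\gamma)=\det(\gamma\mid S)^m=z^{\dim F(\cM)}.$
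\end{proof}

We call any such $z$ a \emph{weight} of $\gamma.$ The identity has weight $1.$ Complex weights are allowed only in order to keep track of signs.

\begin{lemma}\label{end}
Let $\Omega$ be an object of $\qgr A_\RR$ with natural isomorphisms
\begin{equation}\label{serre}
\Ext^i(-,\Omega)\cong\Ext^{1-i}(\cA_\RR,-)^\vee,\qquad i=0,1.
\end{equation}
If $\End(\cA_\RR)$ is finite dimensional and simple, then $\End(\Omega)\cong\End(\cA_\RR)$ as $\RR$-algebras.
\end{lemma}

\begin{proof}
The algebra $\End(\cA_\RR)$ acts from the right on the functor $\Ext^1(\cA_\RR,-),$ hence from the left on its dual $\Hom(-,\Omega).$ By Yoneda's lemma this action is a homomorphism of unital $\RR$-algebras $\varphi:\End(\cA_\RR)\to\End(\Omega).$ The two cases of (\ref{serre}) give
$$h^0(\Omega,\Omega)=h^1(\cA_\RR,\Omega)=h^0(\cA_\RR,\cA_\RR),$$
so both algebras have the same finite nonzero dimension. As its source is simple, $\varphi$ is injective, and therefore bijective.
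\end{proof}

\section{Noncommutative arithmetic surfaces and their bundles}
The definitions and conventions of this section are those of \cite[Section 3]{B}.

\subsection{Noncommutative arithmetic surfaces}

\begin{definition}
Let $A$ be an $\mathbb N$-graded ring whose homogeneous components are finitely generated abelian groups, and let $A$ and $A_\RR$ be right noetherian. One calls $\Proj A$ a \emph{noncommutative arithmetic surface} if
\begin{itemize}
\item the groups $\Ext^i(\cA,\cM)$ are finitely generated for all $i\ge0$ and all $\cM$ in $\qgr A;$
\item the cohomological dimension is 1, so that these groups vanish for $i>1;$
\item the functor $\Hom_\ZZ(\Ext^1(\cA,-),\ZZ)$ on $\qgr A$ is represented by an object $\omega,$ the \emph{dualizing object.}
\end{itemize}
\end{definition}

As in \cite[Section 4]{B}, the hypothesis that $\Proj A_\RR$ \emph{satisfies Serre duality} provides natural isomorphisms (\ref{serre}) with $\Omega=\omega_\RR.$

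Let $\cL$ and $\cE$ be objects of $\qgr A$ with $\cL$ invertible. Autoequivalences preserve Ext groups, so $\Ext^i(\cL,\cE)$ is finitely generated. Moreover $\Ext^i(\cL_\RR,\cE_\RR)\cong\Ext^i(\cL,\cE)\otimes_\ZZ\RR,$ and so this space is finite dimensional. Indeed, over either ring $\Ext^i(\pi N,\pi M)$ is the direct limit of the groups $\Ext^i(N_{\ge n},M)$ of graded extensions \cite[Proposition 7.2(1)]{AZ}. These commute with $\otimes_\ZZ\RR$ because $N_{\ge n}$ has a resolution by finitely generated free modules.

\subsection{Arithmetic vector bundles}

\begin{definition}
An object $\cE$ of $\qgr A$ together with an automorphism $\gamma$ of $\cE_\RR$ is an \emph{arithmetic vector bundle} $\ol\cE=(\cE,\gamma).$ It is an \emph{arithmetic line bundle} when $\cE$ is invertible.
\end{definition}

We put $\ol\cA=(\cA,\id)$ and $\ol\omega=(\omega,\alpha),$ where $\alpha$ is an arbitrary automorphism of $\omega_\RR,$ fixed from now on.

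In the same way, an arithmetic line bundle on $\Spec\ZZ$ is a pair $\ol M=(M,r),$ where $M$ is an invertible $\ZZ$-module and $r\in\RR^\times$ is viewed as an automorphism of $M_\RR.$ The associated metric gives a generator of $M$ the length $|r|,$ so $\adeg\ol M=-\log|r|.$ We call $[\ol M]=r$ the \emph{scalar} of $\ol M;$ it is multiplicative in tensor products. Every invertible $\ZZ$-module is isomorphic to $\ZZ.$ Hence \emph{two arithmetic line bundles on $\Spec\ZZ$ with the same scalar are isomorphic,} both as pairs and as hermitian line bundles.

\section{Determinant of the cohomology and Riemann-Roch theorem}
Let $\ol\cL=(\cL,\beta)$ be an arithmetic line bundle and $\ol\cE=(\cE,\gamma)$ an arithmetic vector bundle on a noncommutative arithmetic surface $\Proj A$ whose real fibre satisfies Serre duality. The construction of \cite[Section 4]{B} uses an autoequivalence $t$ of $\qgr A_\RR$ with $t(\cA_\RR)\cong\cL_\RR$ and the three real numbers
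$$d_i=\det\left(\Ext^i(\beta^{-1},\cE_\RR)\circ\Ext^i(\cL_\RR,\gamma)\right)\quad(i=0,1),\qquad \delta=\det\Hom(t^{-1}\cE_\RR,\alpha).$$
For a finitely generated abelian group $H$ with $n$ torsion elements, $\det H$ denotes the invertible $\ZZ$-module $\frac1n\det(H/H_{\mathrm{tor}}).$

\begin{definition}
The \emph{determinant of the cohomology} is given by
$$\lambda(\ol\cL,\ol\cE)=\left(\det\Hom(\cL,\cE),d_0\right)\otimes\left(\det\Ext^1(\cL,\cE),d_1\delta^{-1}\right)^{-1},\qquad\lambda(\ol\cE)=\lambda(\ol\cA,\ol\cE).$$
The \emph{intersection} of $\ol\cL$ with $\ol\cE$ is
$$\langle\ol\cL,\ol\cE\rangle=\lambda(\ol\cL,\ol\cE)\otimes\lambda(\ol\cL,\ol\cA)^{-1}\otimes\lambda(\ol\cE)^{-1}\otimes\lambda(\ol\cA),$$
and the \emph{intersection number} is $(\ol\cL,\ol\cE)=-\adeg\langle\ol\cL,\ol\cE\rangle.$
\end{definition}

We can now state and prove Borek's theorem.

\begin{theorem}[\cite{B}, Theorem 4]\label{main}
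Let $\Proj A$ be a noncommutative arithmetic surface such that $\Proj A_\RR$ satisfies Serre duality and the ring $\End(\cA_\RR)$ is simple. Then for every arithmetic line bundle $\ol\cL$ on $\Proj A,$
\begin{equation}\label{RR}
\lambda(\ol\cL)^{\otimes-2}\otimes\lambda(\ol\cA)^{\otimes2}\cong\langle\ol\cL,\ol\cL\rangle\otimes\langle\ol\cL,\ol\omega\rangle^{-1}.
\end{equation}
\end{theorem}

\begin{proof}
The algebras $\End(\omega_\RR)$ and $\End(\cL_\RR)$ are isomorphic to $\End(\cA_\RR),$ the first by Lemma \ref{end} and the second through $t.$ By Lemma \ref{weight}, $\alpha$ has a weight $a$ and $\beta$ has a weight $b.$

Let $\ol\cE=(\cE,\gamma)$ be any arithmetic vector bundle such that $\gamma$ has a weight $c,$ and put $h^i=h^i(\cL_\RR,\cE_\RR).$ Then $d_i=(c/b)^{h^i}.$ Also $\delta=a^{h^1},$ because (\ref{serre}) and the equivalence $t$ give
$$h^0(t^{-1}\cE_\RR,\omega_\RR)=h^1(\cA_\RR,t^{-1}\cE_\RR)=h^1.$$
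The scalar $d_0d_1^{-1}\delta$ of $\lambda(\ol\cL,\ol\cE)$ is therefore
\begin{equation}\label{formula}
[\lambda(\ol\cL,\ol\cE)]=(c/b)^{h^0}(ab/c)^{h^1}.
\end{equation}
This applies in particular to the line bundle $\ol\cA,$ with $1$ in place of $b.$

Set $e=h^0(\cA_\RR,\cA_\RR),$ $g=h^1(\cA_\RR,\cA_\RR),$ $p=h^0(\cA_\RR,\cL_\RR)$ and $q=h^1(\cA_\RR,\cL_\RR).$ We evaluate (\ref{formula}) five times. The dimensions in the second row come from the equivalence $t,$ and those in the third and fifth rows from (\ref{serre}).
$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c}
 & \text{weights} & h^0,\ h^1 & \text{scalar}\\ \hline
\lambda(\ol\cA,\ol\cA) & 1,\ 1 & e,\ g & a^g\\
\lambda(\ol\cL,\ol\cL) & b,\ b & e,\ g & a^g\\
\lambda(\ol\cA,\ol\omega) & 1,\ a & g,\ e & a^g\\ \hline
\lambda(\ol\cA,\ol\cL) & 1,\ b & p,\ q & b^p(a/b)^q\\
\lambda(\ol\cL,\ol\omega) & b,\ a & q,\ p & (a/b)^q\,b^p
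\end{array}
$$
Thus $\lambda(\ol\cL,\ol\cL)\cong\lambda(\ol\omega)\cong\lambda(\ol\cA)$ and $\lambda(\ol\cL,\ol\omega)\cong\lambda(\ol\cL).$ On the right hand side of (\ref{RR}) the factors $\lambda(\ol\cL,\ol\cA)$ and $\lambda(\ol\cA)$ cancel, and what remains is
\[
\lambda(\ol\cL,\ol\cL)\otimes\lambda(\ol\cL)^{-1}\otimes\lambda(\ol\cL,\ol\omega)^{-1}\otimes\lambda(\ol\omega)\cong\lambda(\ol\cL)^{\otimes-2}\otimes\lambda(\ol\cA)^{\otimes2}.\qedhere
\]
\end{proof}

\begin{remark}
Theorem \ref{main} remains true if $\End(\cA_\RR)$ is merely simple modulo its radical, for example local. There is then still only one simple module, and in Lemma \ref{weight} a composition series replaces the direct sum. In Lemma \ref{end}, simplicity served only to make $\varphi$ injective, and this holds in any case. If $\varphi(u)=0,$ then $\Ext^1(u,\Omega)=0,$ so $\Hom(\cA_\RR,u)=0$ by the naturality of (\ref{serre}), and $u=0.$ The proof of the theorem is unchanged.
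\end{remark}

Finally, let $\chi(\ol\cE)=\adeg\lambda(\ol\cE)$ be the \emph{Euler characteristic.} In the notation of the proof, the fourth row of the table gives its value on a line bundle as
$$\chi(\ol\cL)=-(p-q)\log|b|-q\log|a|,$$
and applying $\adeg$ to (\ref{RR}) gives the numerical form of Borek's theorem,
$$\chi(\ol\cL)=\frac12\left((\ol\cL,\ol\cL)-(\ol\cL,\ol\omega)\right)+\chi(\ol\cA).$$

\end{document}
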